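\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{The Extension Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eb}{\mathcal{E}_B}
\newcommand{\crho}{C^*_\rho}
\newcommand{\symdiff}{\mathbin{\triangle}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[The extension theorem for partial translation algebras]
{A short proof of the extension theorem for partial translation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brodzki, Niblo and Wright proved an extension theorem for partial translation
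algebras which contains the extensions of Toeplitz, Cuntz, Lance and
Pimsner--Voiculescu. We give a short, self-contained proof in which every
calculation is made on generators. The quotient map is a strong limit of left
translates, and almost invariance makes a single projection central modulo an
explicit algebra of matrices. The same method shows that when the
co-separability hypothesis fails the ideal is zero.
\end{abstract}

\maketitle

\section{Introduction}

Partial translation algebras, due to Brodzki, Niblo and Wright \cite{BNW:A},
extend the construction of the reduced group $C^*$-algebra to subspaces of a
group. Building on the examples in \cite{BNW:Trees} and on work with Putwain
\cite{Putwain}, they gave in \cite{BNW} geometric conditions under which an
inclusion of subspaces produces an extension with a computable ideal. The
purpose of this note is to give a simpler proof of that theorem.

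Fix a countable discrete group $\Gamma$ with a left-invariant metric $d$. We
write $\lambda(g)\delta_x=\delta_{gx}$ and $\rho(g)\delta_x=\delta_{xg^{-1}}$
for the two regular representations on $\ell^2(\Gamma)$. By a \emph{subspace}
we mean a non-empty subset $Y$ of $\Gamma$, and its \emph{left stabiliser} is
$\{g\in\Gamma\mid gY=Y\}$. Let $T^Y_g$ be the compression of $\rho(g)$ to
$\ell^2(Y)$, so that for $y\in Y$
\[
T^Y_g\delta_y=\begin{cases}\delta_{yg^{-1}}&\text{if }yg^{-1}\in Y,\\
0&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad (T^Y_g)^*=T^Y_{g^{-1}}.
\]
These partial isometries generate a $C^*$-algebra $\crho(Y)$, the
\emph{partial translation algebra} of $Y$. When $Y$ is a subgroup this is its
reduced group $C^*$-algebra. Operators on $\ell^2(Y)$ are extended by zero to
larger subspaces, and ideals are always closed and two-sided.

The theorem concerns a pair of subspaces $B\subseteq X$. Throughout, $H$ and $K$
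denote the left stabilisers of $B$ and $X$ respectively. The following two
definitions come from \cite{BNW}.

\begin{definition}
The subspace $B$ is \emph{relatively deep in $X$} if for each $x\in X$ and each
$r>0$ there is $k\in K$ with $d(kx,X\setminus B)>r$.
\end{definition}

\begin{definition}\label{def:ai}
Call a set \emph{$H$-finite} if finitely many cosets $Hx$ cover it. The subspace
$B$ is \emph{relatively $H$-almost invariant in $X$} if
\begin{enumerate}
\item $(Bg\setminus B)\cap X$ is $H$-finite for each $g\in\Gamma$, and
\item $B$ is \emph{co-separable}: for some finite set $F\subseteq\Gamma$,
\[H=\{g\in\Gamma\mid gB\cap F=B\cap F\}.\]
\end{enumerate}
\end{definition}

Let $P$ and $Q=1-P$ be the projections of $\ell^2(X)$ onto
$\ell^2(X\setminus B)$ and $\ell^2(B)$, and let $\A$ be the $C^*$-algebra
generated by $P$ and the operators $T^X_g$. It contains $\crho(B)$, because
$T^B_g=QT^X_gQ$. Write $I(P)$ for the ideal of $\A$ generated by $P$, and put
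$I(P,B)=I(P)\cap\crho(B)$.

\begin{maintheorem}[Brodzki, Niblo and Wright]
Suppose that $B\subseteq X$ are subspaces of $\Gamma$ whose left stabilisers
satisfy $H\leq K$, and that $B$ is relatively deep in $X$. Then
$T^B_g\mapsto T^X_g$ determines a $*$-homomorphism $\pi$, and the sequence
\[
0\longrightarrow I(P,B)\longrightarrow\crho(B)
\xrightarrow{\ \pi\ }\crho(X)\longrightarrow0
\]
is exact.

If in addition $B\neq X$ and $B$ is relatively $H$-almost invariant in $X$, then
$I(P,B)$ is the algebra $\K(\eb)$ of compact operators on a full Hilbert
$\crho(H)$-module $\eb$. It is isomorphic to
$\crho(H)\otimes\K(\ell^2(H\backslash B))$ and Morita equivalent to $\crho(H)$.
\end{maintheorem}

The module $\eb$ will be the same as the one in \cite{BNW}. The condition
$B\neq X$ is used tacitly there, and it is necessary, since $I(P,B)=0$ when
$B=X$. The pair $\mathbb N\subseteq\mathbb Z$ gives the Toeplitz extension.
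Subspaces of free groups give the extensions of Cuntz \cite{Cuntz} and of
Pimsner and Voiculescu \cite{PV}, and subspaces of free products give that of
Lance \cite{Lance}. We refer to \cite{BNW} for these examples and for the
applications to $K$-theory, which we do not revisit.

The only earlier proof of the general theorem known to us is the original one,
in \cite[Sections 2--4]{BNW}. We replace three parts of it.

\begin{enumerate}
\item \emph{The quotient map.} The original argument decomposes $\A$ as a sum in
two ways, applies the second isomorphism theorem, and proves that
$\crho(X)\cap I(P)=0$ by approximating with operators supported near
$X\setminus B$. We instead write $\pi$ down as a strong limit.

\item \emph{The Hilbert module.} The original construction compresses
$\crho(B)$ by a projection which is not known to belong to it, so that the
corner must be shown to be closed, by inducing from a subgroup. We start from a
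concrete copy of $\crho(H)\otimes\K$, and the module is one of its rows.

\item \emph{Compactness of the ideal.} This was proved by rearranging arbitrary
words in $P$ and the $T^X_g$, and then following their action on the module. We
need only the commutators $[P,T^X_g]$.
\end{enumerate}

The tools are classical. Barr\'\i a and Halmos \cite{BH} obtain the symbol of an
element of the Toeplitz algebra as a strong limit of translates. Such limits
underlie the method of limit operators \cite{RRS}, and Roch
\cite[Section 2]{Roch} uses strong limits in a similar way for finite sections
of group algebras. The existence of the map $T^B_g\mapsto T^X_g$ was also
studied, in the language of Toeplitz algebras, by Lorch and Xu \cite{LX} and by
Xu \cite{Xu}. Projections which commute with an algebra modulo compact operators
are the standard source of Toeplitz extensions \cite[Chapter 2]{HR}, and this
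device is applied to the Cuntz extension in \cite[Section 4.1]{BNW:Trees}.
Finally, we keep one idea from the original proof, namely the use of
co-separability to cut out a single coset of $H$
\cite[Lemma 4.2 and Theorem 4.3]{BNW}. It is proved in full in
Proposition \ref{prop:lower}.

Sections \ref{sec:deep}--\ref{sec:ideal} contain the proof, which uses only the
basic theory of $C^*$-algebras. Appendix \ref{app} is a complement describing
what happens without co-separability.

\section{The quotient map for deep subspaces}\label{sec:deep}

Left translation by $K$ fixes $\crho(X)$, and depth allows us to use it to push
$X\setminus B$ off to infinity. To pass to the limit we use the following
standard fact.

\begin{lemma}\label{lem:limit}
Let $(u_n)$ be a sequence of unitaries on a Hilbert space. The bounded operators
$T$ for which $u_n^*Tu_n$ and $u_n^*T^*u_n$ both converge strongly form a
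$C^*$-algebra, on which $T\mapsto\lim_n u_n^*Tu_n$ is a $*$-homomorphism.
\end{lemma}

\begin{proof}
Strong limits of bounded sequences respect linear combinations and products, and
the two limits in the statement are adjoint to one another because the adjoint
is weakly continuous. So we have a $*$-homomorphism on a $*$-algebra. If $T$ is
a norm limit of elements of this algebra and $\xi$ is a vector, then the
sequence $(u_n^*Tu_n\xi)$ is a uniform limit of convergent sequences, and so
converges. The same applies to $T^*$, so the algebra is closed.
\end{proof}

\begin{theorem}\label{thm:sequence}
If $B$ is relatively deep in $X$, then $T^B_g\mapsto T^X_g$ extends to a
surjective $*$-homomorphism $\crho(B)\to\crho(X)$ with kernel $I(P,B)$.
\end{theorem}

\begin{proof}
Fix $x_0\in X$, choose $k_n\in K$ with $d(k_nx_0,X\setminus B)>n$, and let $u_n$
be the unitary $\lambda(k_n)$ on $\ell^2(X)$. Since $k_nX=X$, it commutes with
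every $T^X_g$. For $x\in X$ we have $d(k_nx,k_nx_0)=d(x,x_0)$, so $k_nx\in B$
for all large $n$. Thus $u_n^*Pu_n\to0$ strongly. By Lemma \ref{lem:limit} the
strong limit
\[
\pi(T)=\lim_n u_n^*Tu_n
\]
defines a $*$-homomorphism on $\A$, with $\pi(T^X_g)=T^X_g$ and $\pi(P)=0$. In
particular it takes values in $\crho(X)\subseteq\A$ and vanishes on $I(P)$.

If $q\colon\A\to\A/I(P)$ is the quotient map then $q\circ\pi=q$, as this holds
on the generators. Hence $\ker\pi=I(P)$. Finally
$\pi(T^B_g)=\pi(QT^X_gQ)=T^X_g$, so the restriction of $\pi$ to $\crho(B)$ is
the required surjection.
\end{proof}

\begin{remark}
Restricting $\pi$ instead to the ideal of $\A$ generated by $Q$ gives the second
row of the ladder in \cite[Theorem 2.2]{BNW}.
\end{remark}

\section{Matrix units and the Hilbert module}\label{sec:module}

We next describe the candidate for the ideal. For $x,y\in\Gamma$ let $e_{x,y}$
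be the partial isometry from $\ell^2(Hy)$ onto $\ell^2(Hx)$ given by
\[
e_{x,y}\delta_{hy}=\delta_{hx}\quad(h\in H),\qquad
e_{x,y}\delta_z=0\quad(z\notin Hy).
\]
Then $e_{x,y}^*=e_{y,x}$, $e_{x,y}e_{y,z}=e_{x,z}$, and $e_{hx,hy}=e_{x,y}$ for
$h\in H$. For a subspace $Y$ with $HY=Y$, put
\[
J_Y=\overline{\operatorname{span}}\,\{e_{x,y}\mid x,y\in Y\}.
\]

Choose a set $S$ of representatives for $H\backslash Y$, and identify
$\ell^2(Y)$ with $\ell^2(H)\otimes\ell^2(S)$ by
$\delta_{hs}=\delta_h\otimes\delta_s$. The operators spanning $J_Y$ are exactly
the operators $e_{s,ht}=\rho(h)\otimes E_{s,t}$ with $h\in H$ and $s,t\in S$,
where the $E_{s,t}$ are the usual matrix units. Therefore $J_Y$ is the
$C^*$-algebra
\begin{equation}\label{eq:tensor}
J_Y=\crho(H)\otimes\K(\ell^2(S)).
\end{equation}

Now take $Y=B$, fix $b\in S$, and put $p=e_{b,b}=1\otimes E_{b,b}$. The row
\[
\eb=pJ_B,\qquad \ip{\xi,\eta}=\xi\eta^*,
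\]
is a left Hilbert module over $pJ_Bp\cong\crho(H)$, and it is full since
$\ip{p,p}=p$. As in \cite{BNW}, we write operators on a left module on the
right.

\begin{lemma}\label{lem:compacts}
Right multiplication identifies $J_B$ with $\K(\eb)$.
\end{lemma}

\begin{proof}
Right multiplication is a $*$-representation by adjointable operators. It is
faithful, and hence isometric: if $\eb T=0$ then $e_{y,y}T=e_{y,b}e_{b,y}T=0$
for all $y\in B$, so $T=0$. For $\eta,\zeta\in\eb$, the product $\eta^*\zeta$
acts as the rank-one operator $\xi\mapsto\ip{\xi,\eta}\zeta$. These products
span a dense subspace of $J_B$, since $e_{x,y}=e_{b,x}^*e_{b,y}$.
\end{proof}

\section{Almost invariance and the ideal $I(P,B)$}\label{sec:ideal}

In this section we assume that $H\leq K$, so that $B$, $X$ and $X\setminus B$
are all unions of cosets $Hx$. It remains to show that $I(P,B)=J_B$. Each
condition of Definition \ref{def:ai} supplies one inclusion.

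\begin{proposition}\label{prop:upper}
If $(Bg\setminus B)\cap X$ is $H$-finite for every $g\in\Gamma$, then
$I(P,B)\subseteq J_B$.
\end{proposition}

\begin{proof}
Let $x,y\in X$. The product $T^X_ge_{x,y}$ is $e_{xg^{-1},y}$ if $xg^{-1}\in X$
and is zero otherwise, while $Pe_{x,y}$ is $e_{x,y}$ or zero. Hence
$\A J_X\subseteq J_X$, and taking adjoints we see that $\A\cap J_X$ is an ideal
of $\A$.

Given $g$, write $(Bg^{-1}\setminus B)\cap X=Hx_1\sqcup\dots\sqcup Hx_m$. The
operator $PT^X_gQ$ sends $\delta_{xg}$ to $\delta_x$ for $x$ in this set and
annihilates the other basis vectors, so
\[
PT^X_gQ=\sum_{i=1}^m e_{x_i,\,x_ig}\in J_X .
\]
It follows that $[P,T^X_g]=PT^X_gQ-(PT^X_{g^{-1}}Q)^*$ lies in $J_X$ for every
$g$. Thus $P$ is central in $\A/(\A\cap J_X)$, and in this quotient the ideal it
generates is annihilated by $Q=1-P$. In other words $Q\,I(P)\subseteq J_X$. Any
$T\in I(P,B)$ satisfies $T=QTQ$, and therefore lies in $QJ_XQ=J_B$.
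\end{proof}

\begin{proposition}\label{prop:lower}
If $B$ is co-separable and $B\neq X$, then $J_B\subseteq I(P,B)$.
\end{proposition}

\begin{proof}
Let $F$ be as in Definition \ref{def:ai}(2), and fix $x,y\in B$. For $f\in F$
let $r_f\in\crho(B)$ be the range projection of $T^B_{y^{-1}f}$. Its range is
spanned by the $\delta_z$ with $z\in B$ and $zy^{-1}f\in B$, and the latter
condition says that $f\in yz^{-1}B$. Hence the product
\[
Q\prod_{f\in F\cap B}r_f\prod_{f\in F\setminus B}(Q-r_f)
\]
projects onto the span of those $\delta_z$, $z\in B$, for which
$yz^{-1}B\cap F=B\cap F$. By the choice of $F$ this means $z\in Hy$, so the
product is $e_{y,y}$. As $Q=T^B_e$, we conclude that $e_{y,y}\in\crho(B)$.

Choose $c\in X\setminus B$. We can move $\delta_{hy}$ to $\delta_{hx}$ either
directly or by way of $\delta_{hc}$, which gives
\[
e_{x,y}=T^B_{x^{-1}y}\,e_{y,y}=T^X_{x^{-1}c}\,P\,T^X_{c^{-1}y}\,e_{y,y}.
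\]
The first product belongs to $\crho(B)$ and the second to $I(P)$.
\end{proof}

\begin{proof}[Proof of the Extension Theorem]
The exact sequence is Theorem \ref{thm:sequence}. Under the additional
hypotheses, Propositions \ref{prop:upper} and \ref{prop:lower} give
$I(P,B)=J_B$. This algebra is $\K(\eb)$ by Lemma \ref{lem:compacts}. By
\eqref{eq:tensor} it is isomorphic to
$\crho(H)\otimes\K(\ell^2(H\backslash B))$, and so is Morita equivalent to
$\crho(H)$.
\end{proof}

\begin{remark}
Since $J_B$ is now known to be an ideal of $\crho(B)$ containing $p$, we have
$\eb=pJ_B=p\,\crho(B)$. This is the module of \cite[Definition 3.2]{BNW}, with
the same inner product. All of $\crho(B)$ acts on it by right multiplication,
and the action is faithful by the argument of Lemma \ref{lem:compacts}.
\end{remark}

\appendix
\section{Subspaces which are not co-separable}\label{app}

In \cite[Example A.3]{BNW} there is a pair $B\subseteq X$ for which
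co-separability fails and the ideal is zero. A second application of
Lemma \ref{lem:limit} shows that this is the only possible outcome.

\begin{proposition}\label{prop:dichotomy}
Suppose that $H\leq K$ and that Definition \ref{def:ai}(1) holds. If $B$ is not
co-separable then $I(P,B)=0$.
\end{proposition}

\begin{proof}
Exhaust $\Gamma$ by finite sets $F_1\subseteq F_2\subseteq\cdots$. As $B$ is not
co-separable, there are elements $g_n\notin H$ with $g_nB\cap F_n=B\cap F_n$. No
set occurs infinitely often in the sequence $(g_nB)$, for such a set would have
to be $B$, whereas $g_n\notin H$.

Let $\phi$ be the $*$-homomorphism which Lemma \ref{lem:limit} associates to the
unitaries $u_n=\lambda(g_n^{-1})$ on $\ell^2(\Gamma)$. The operator $u_n^*Qu_n$
is the projection onto $\ell^2(g_nB)$, so $\phi(Q)=Q$. Also
$\phi(\rho(g))=\rho(g)$. Since $T^B_g=Q\rho(g)Q$, the map $\phi$ is defined on
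$\crho(B)$ and is the identity there.

On the other hand, for $x,y\in B$ and $z\in\Gamma$ we have
$e_{x,y}u_n\delta_z=0$ unless $g_n^{-1}z\in Hy$. In that case $g_nB=zy^{-1}B$,
which happens for only finitely many $n$. So $\phi$ is defined on $J_B$ and is
zero there. Hence $\crho(B)\cap J_B=0$, and Proposition \ref{prop:upper}
completes the proof.
\end{proof}

Thus, given the other hypotheses of the Extension Theorem, $B$ is co-separable
exactly when $\pi$ is not an isomorphism. This gives a quick route to the result
for classical almost invariant sets, \cite[Corollary 4.4]{BNW}.

\begin{corollary}
Let $B\neq\Gamma$ be a subspace with left stabiliser $H$. Suppose that $B$ is
not $H$-finite, and that $B\symdiff Bg$ is $H$-finite for every $g\in\Gamma$.
Then there is an exact sequence
\[
0\to\crho(H)\otimes\K(\ell^2(H\backslash B))\to\crho(B)\to\crho(\Gamma)\to0.
\]
\end{corollary}

\begin{proof}
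Take $X=K=\Gamma$. The statement does not involve the metric, so we may choose
one with finite balls. The points of $B$ within a given distance of
$\Gamma\setminus B$ then lie in finitely many of the $H$-finite sets
$B\setminus Bg$. They cannot exhaust $B$, so $B$ is relatively deep. Now choose
$b\in B$ and $c\notin B$, and put $g=c^{-1}b$. The operator
\[
Q-(T^B_g)^*T^B_g=Q\rho(g)^*P\rho(g)Q
\]
lies in $I(P,B)$ and fixes $\delta_b$. By Proposition \ref{prop:dichotomy} the
subspace $B$ is co-separable, and the Extension Theorem applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} J.~Barr\'\i a and P.~R.~Halmos, \emph{Asymptotic Toeplitz
operators}, Trans. Amer. Math. Soc. \textbf{273} (1982), 621--630.

\bibitem{BNW:A} J.~Brodzki, G.~A.~Niblo and N.~Wright, \emph{Property A, partial
translation structures, and uniform embeddings in groups}, J. London Math. Soc.
(2) \textbf{76} (2007), 479--497.

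\bibitem{BNW:Trees} J.~Brodzki, G.~A.~Niblo and N.~Wright, \emph{Partial
translation algebras for trees}, J. Noncommut. Geom. \textbf{3} (2009), 83--98.

\bibitem{BNW} J.~Brodzki, G.~A.~Niblo and N.~Wright, \emph{$K$-theory and exact
sequences of partial translation algebras}, arXiv:1304.7130.

\bibitem{Cuntz} J.~Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann. of
Math. (2) \textbf{113} (1981), 181--197.

\bibitem{HR} N.~Higson and J.~Roe, \emph{Analytic $K$-homology}, Oxford
University Press, 2000.

\bibitem{Lance} E.~C.~Lance, \emph{$K$-theory for certain group
$C^*$-algebras}, Acta Math. \textbf{151} (1983), 209--230.

\bibitem{LX} J.~Lorch and Q.~Xu, \emph{Quasi-lattice ordered groups and Toeplitz
algebras}, J. Operator Theory \textbf{50} (2003), 221--247.

\bibitem{PV} M.~Pimsner and D.~Voiculescu, \emph{$K$-groups of reduced crossed
products by free groups}, J. Operator Theory \textbf{8} (1982), 131--156.

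\bibitem{Putwain} R.~J.~Putwain, \emph{Partial translation algebras for certain
discrete metric spaces}, PhD thesis, University of Southampton, 2010.

\bibitem{RRS} V.~Rabinovich, S.~Roch and B.~Silbermann, \emph{Limit operators
and their applications in operator theory}, Birkh\"auser, 2004.

\bibitem{Roch} S.~Roch, \emph{Spatial discretization of restricted group
algebras}, arXiv:1002.4104.

\bibitem{Xu} Q.~Xu, \emph{Toeplitz algebras on discrete groups and their natural
morphisms}, Chinese Ann. Math. Ser. B \textbf{26} (2005), 143--152.

\end{thebibliography}

\end{document}
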